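\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact Threshold Exponents and a Universal Amplitude Ratio for
Pseudo--fermions and Slave Bosons in the Multi--channel Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive the threshold behaviour of the auxiliary spectral functions of the
$U=\infty$, $SU(N)\times SU(M)$ Anderson model from its wide--band
Hamiltonian, at arbitrary hybridization and without assuming a low--energy
fixed point. For $\min(N,M)\le2$, which includes spin $\frac12$ with any number
of channels, we prove pure power laws with valence dependent exponents. The
ratio of the amplitudes above and below threshold is the non--integer
ground state degeneracy, $\sqrt2$ in the two--channel spin $\frac12$ model.
For $N,M\ge3$ we prove a one--sided bound. The results hold wherever the charge
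susceptibility is finite, and hence for almost every level position. They imply
that vertex corrections remain singular in the non--Fermi liquid regime.
\end{abstract}
\maketitle

Auxiliary particles are a standard means of treating a strong local repulsion
between electrons. Each allowed state of an ion is assigned its own fermion or
boson, and the repulsion is traded for a constraint on their number
\cite{slave}. Self--consistent theories of correlated impurities and lattices
are built from the propagators of these particles. The propagators are singular
at a threshold, and the exponents of this singularity serve as a test of whether
an approximation reaches the correct low--energy state \cite{ctma}.

The simplest setting for such a test is the infinite $U$ Anderson model with
spin degeneracy $N$ and $M$ channels. The non--crossing approximation (NCA)
gives the pseudo--fermion and slave--boson exponents $\alpha_f=M/(N+M)$ and
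$\alpha_b=N/(N+M)$ \cite{nca}. For $N=2$, $M=1$, Costi, Schmitteckert, Kroha and
W\"olfle \cite{cskw} found instead, by the numerical renormalization group,
$\alpha_f=n_f-n_f^2/2$ and $\alpha_b=1-n_f^2/2$ on both sides of the threshold,
where $n_f$ is the valence. This confirmed a prediction of Menge and
M\"uller--Hartmann \cite{menge}. They concluded that vertex corrections are
singular, and asked whether this ceases to be so for several channels.
Fujimoto, Kawakami and Yang \cite{fky} then obtained the exponents for $M=1$ and
all $N$, combining the Bethe ansatz with the conformal field theory of edge
singularities \cite{aledge}. Johannesson, Andrei and Bolech \cite{jab} treated
$N=M=2$ by proposing a conformal spectrum and matching it to the exact
thermodynamics. These derivations assume a conformal fixed point, and assume
that an auxiliary particle couples to the leading operator allowed there.

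Here we dispense with both assumptions. We prove the power laws for $N\le2$ with
any $M$, and for $M\le2$ with any $N$. We also show that the two sides of the
threshold are related by a universal amplitude ratio, and we settle the question
about vertex corrections for these models. The main idea is to cut the impurity
line in imaginary time and pull the two halves apart. The resulting change of
the propagator is governed by the free conduction Hamiltonian, to which current
algebra applies exactly.

The model is defined by
\begin{equation}
H_D=H_c+\epsilon_dP_f+V\sum_e\big[c_e^\dagger(v_D)X_e+h.c.\big]
+V^2(MP_f+NP_b)\int_0^\infty\frac{v_D^2\,dk}{1+k}.
\label{model}
\end{equation}
Here $V>0$, the flavour $e=(\sigma,\mu)$ has $\sigma=1,\dots,N$ and
$\mu=1,\dots,M$, and $X_e=b_\mu^\dagger f_\sigma$. The operators
$P_f=\sum f_\sigma^\dagger f_\sigma$ and $P_b=\sum b_\mu^\dagger b_\mu$ obey the
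constraint $P_f+P_b=1$. The kinetic energy
$H_c=\sum_e\int k:\!c_{ke}^\dagger c_{ke}\!:dk$ vanishes on the Fermi sea
$\Omega$, and $c_e(\xi)=\int\xi(k)c_{ke}\,dk$. The cutoff is $v_D(k)=v(k/D)$,
where $0\le v\le1$ is smooth, even, of compact support and equal to $1$ near
$0$. The last term compensates the usual logarithmic level shift. We show below
that $H_D$ has a wide--band limit $H$. We denote the bottom of its spectrum by
$E_0$ and measure energies from there, so that $H\ge0$.

The valence is $n_f=\partial E_0/\partial\epsilon_d$. We assume throughout that
the charge susceptibility is finite at the given $\epsilon_d$, in the sense that
\begin{equation}
E_0(\epsilon_d+h)\ge E_0(\epsilon_d)+n_fh-Ch^2,\qquad |h|\le1 .
\label{regular}
\end{equation}
Since $E_0$ is concave, this holds for almost every $\epsilon_d$. The Bethe
ansatz solution \cite{ba}, which we do not use, indicates that there are no
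exceptions.

To define the propagators, fix one of the two multiplets, $f$ or $b$. Let $P$ be
its projector and $\nu=N$ or $M$ its dimension. Let $\Psi_s$ be the linear map
which sends a state $m$ of the multiplet to $e^{-sH}|\Omega,m\rangle$. For such
maps we use the scalar product
$\langle\Psi,\Psi'\rangle=\nu^{-1}{\rm Tr}\,\Psi^\dagger\Psi'$. The spectral
functions $A^\pm$ above and below threshold \cite{cskw} have the Laplace
transforms $G^\pm(\tau)=\int_0^\infty A^\pm(E_0\pm\omega)e^{-\omega\tau}d\omega$
given by
\begin{equation}
G^+(\tau)=\langle\Omega,m|e^{-\tau H}|\Omega,m\rangle,\qquad
G^-(\tau)=\lim_{s\to\infty}
\frac{\langle\Psi_s,Pe^{-\tau H_c}\Psi_s\rangle}{\nu\,\|\Psi_s\|^2}.
\label{defG}
\end{equation}
In $G^-$ the interacting ground state is reached by projection in imaginary
time. The limit may be taken along any sequence on which it exists for all
$\tau>0$. Such sequences exist by Helly's theorem, and our results are the same
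for all of them.

The results are expressed through the numbers
\begin{align}
x_f=1-\alpha_f&=\frac{N^2-1}{N(N+M)}+\frac{(1-n_f)^2}{NM},\label{xf}\\
x_b=1-\alpha_b&=\frac{M^2-1}{M(N+M)}+\frac{n_f^2}{NM},\label{xb}
\end{align}
which are at most $1$. We drop the subscript when either multiplet is meant.

\medskip\noindent
\textbf{Theorem.} \emph{Assume (\ref{regular}). For all $N$ and $M$ the limit
$a^+=\lim_{\tau\to\infty}\tau^xG^+(\tau)$ exists and is finite. If
$\min(N,M)\le2$, then $a^+>0$, the limit
$a^-=\lim_{\tau\to\infty}\tau^xG^-(\tau)$ exists, and}
\begin{equation}
\frac{a_f^+}{a_f^-}=\frac{a_b^+}{a_b^-}=g\equiv
\frac{\sin[\pi N/(N+M)]}{\sin[\pi/(N+M)]}.
\label{ratio}
\end{equation}
\medskip

By Karamata's Tauberian theorem \cite{feller}, for $\min(N,M)\le2$ this is
equivalent to
\begin{equation}
\int_0^\omega A^\pm(E_0\pm\omega')\,d\omega'\sim
\frac{a^\pm}{\Gamma(1+x)}\,\omega^{1-\alpha},\qquad\omega\to0 .
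\label{karamata}
\end{equation}
In this integrated sense $A^\pm\propto|\omega-E_0|^{-\alpha}$, with no
logarithmic factors. The exponents agree with Refs.~\cite{cskw,menge,fky} for
$M=1$ and with Ref.~\cite{jab} for $N=M=2$, and they have the general form that
conformal field theory suggests. The number $g$ coincides with the ground state
degeneracy \cite{alg} known from the residual entropy $\ln g$ \cite{entropy}. It
equals $1$ for a single channel and $2\cos[\pi/(M+2)]$ for spin $\frac12$.
That $g$ is encoded in overlaps is known for scale invariant defects
\cite{zhou}. Equation (\ref{ratio}) is a statement about the bare auxiliary
particles of the microscopic model.

The proof has eight steps. In (i)--(iv) we construct $H$, locate the threshold
and show that the impurity moments are screened. Step (v) gives the existence of
$a^+$. Steps (vi)--(viii), which need $\min(N,M)\le2$, give the rest. Constants
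$C$ may depend on $N,M,V,\epsilon_d$, but not on $D$ or on any time variable. We
write $G=G^+$, so that $\|\Psi_s\|^2=G(2s)$, and $\kappa=1/(N+M)$.

(i) We take the limit $D\to\infty$ by the method of interior boundary conditions
\cite{ibc}. Let $K=H_c+z$ with $z\ge1$, and let $d(\xi)$ annihilate a particle
or a hole with wave function $\xi(k)$, $k>0$. Then
\begin{equation}
\|d(\xi)K^{-3/4}\|\le2\,\|\xi\max(k,z)^{-3/4}\|_2 .
\label{dbound}
\end{equation}
For $k<z$ this follows from $\|d(\xi)\|=\|\xi\|_2$, and for $k>z$ from the
Schwarz inequality and $\sum k_i^{3/2}\le(\sum k_i)^{3/2}$. Write the
hybridization as $W+W^\dagger$, where $W$ contains the annihilators, and put
$B=K^{-1}W^\dagger$. Then $H_D+z=(1+B^\dagger)K(1+B)+T$, and normal ordering of
$WK^{-1}W^\dagger$ gives
\[
T=\epsilon_dP_f+V^2(MP_f+NP_b)\int_0^\infty
v_D^2\Big(\frac1{1+k}-\frac1{K+k}\Big)dk+T' .
\]
The integral lies between $0$ and $\ln K$, and its part $k>k_0$ is at most
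$(K/k_0)^{1/2}$. The exchange term $T'$ is a finite sum of impurity matrices
multiplying operators of the form
\[
\int_0^\infty dt\;e^{-tK/2}d^\dagger(v_De^{-tk/2})\,d'(v_De^{-tk/2})\,e^{-tK/2}.
\]
By (\ref{dbound}) and $\int_0^\infty K^{3/2}e^{-tK}dt=K^{1/2}$, the operators
$K^{1/4}B$ and $K^{-1/4}TK^{-1/4}$ converge in norm as $D\to\infty$, with norms
at most $Cz^{-1/4}$ and $C$. For large $z$ the operator
$Y=(1+B)^{-1}K^{-1/2}=K^{-1/2}-BY$ therefore obeys $\|K^{1/4}Y\|\le Cz^{-1/4}$,
and
\[
(H_D+z)^{-1}=Y(1+Y^\dagger TY)^{-1}Y^\dagger
\]
converges in norm to a positive injective operator. This defines $H$. The
semigroups converge in norm, and the ground state energies converge. A sharp
band edge gives the same limit.

Call a bounded family of vectors \emph{tight} if $(1-e^{-tH})\psi\to0$ uniformly
as $t\to0$, that is, if it is uniformly approximated by families of bounded
energy. The quadratic forms $H+z$ and $(1+B^\dagger)K(1+B)$ are equivalent, and
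$\|B\|\to0$ as $z\to\infty$. Tightness is therefore the same for $H$ and for
$H_c$. In particular it is preserved by impurity operators.

(ii) Next we show that both multiplets take part in all low--energy states, and
that the threshold is at $E_0$. The equation of motion
$[c_{ke},H_D]=kc_{ke}+Vv_D(k)X_e$ gives, for $\xi$ of compact support in $k>0$,
\begin{equation}
c_e(\xi)e^{-tH}=e^{-tH}c_e(\xi e^{-tk})
-V\int_0^tdu\,\hat\xi(u)\,e^{-uH}X_e\,e^{-(t-u)H}.
\label{pull}
\end{equation}
A hat denotes the Laplace transform. Holes obey the same formula with
$-X_e^\dagger$ in place of $X_e$. We claim that
\begin{equation}
\|P_fe^{-H}\|<1,\qquad\|P_be^{-H}\|<1 .
\label{mixed}
\end{equation}
If the first inequality failed, there would be a tight sequence of unit vectors
with $(1-e^{-tH})\psi_n\to0$ for all $t$ and $P_b\psi_n\to0$. Apply (\ref{pull})
to $\psi_n$, with $\xi$ the indicator of $[1,2]$, take the scalar product with
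$X_e\psi_n$ and sum over $e$. The left side tends to zero because
$X_e=P_bX_e$. Hence
\[
\limsup_n\;V\int_0^tdu\,\hat\xi(u)\sum_e
\langle X_e\psi_n|e^{-uH}|X_e\psi_n\rangle\le NMe^{-t}.
\]
But $\sum_e\|X_e\psi_n\|^2\to M$, so by tightness the nonnegative sum exceeds
$M/2$ on a fixed interval of small $u$. This is a contradiction for large $t$.
The second inequality follows in the same way with holes.

Now suppose that the states $|\Omega,m\rangle$ have no spectral weight below some
$E_1>0$, and let $\psi$ have spectral support in $[0,E_1/2]$. Let ${\cal O}$ be a
polynomial in outgoing fields, i.e.\ in $c_e(\xi)$ and their adjoints, where
$\xi$ is a Schwartz function with $\int\xi e^{-ikt}dk=0$ for $t\ge0$. By the
equation of motion ${\cal O}$ evolves freely for $t\ge0$, so that
\[
\langle\psi|e^{itH_c}{\cal O}|\Omega,m\rangle=
\langle\psi|e^{itH}{\cal O}e^{-itH}|\Omega,m\rangle,\qquad t\ge0 .
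\]
As functions of all real $t$, the left side contains only frequencies $\ge0$ and
the right side only frequencies $\le-E_1/2$. Their difference vanishes on a half
line, so its Fourier transform is the boundary value of an analytic function.
This boundary value vanishes in the frequency gap, and hence everywhere. Both
sides are therefore zero. The vectors ${\cal O}\Omega$ are dense \cite{rs}, so
$P\psi=0$ for all such $\psi$, contrary to (\ref{mixed}). Thus
\begin{equation}
\ln G(\tau)=o(\tau),
\label{threshold}
\end{equation}
and the energy of $\Psi_s/\|\Psi_s\|$ tends to zero as $s\to\infty$.

(iii) We now introduce the currents, as in Ref.~\cite{alkondo}. Let $t^j$ run
over orthonormal bases of the traceless Hermitian spin matrices and channel
matrices, together with $t^0=(1/N+1/M)^{1/2}$. The corresponding impurity
operators are $S^j=f^\dagger t^jf$ for spin, $S^j=-b^\dagger(t^j)^Tb$ for
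channel, and $S^0=t^0(P_f-n_f)$. Equations (\ref{xf}) and (\ref{xb}) say that
\begin{equation}
\kappa\sum_j(S^j)^2=x_fP_f+x_bP_b .
\label{casimir}
\end{equation}
Put $J^j_\omega=\int:\!c_k^\dagger t^jc_{k+\omega}\!:dk$ and
${\cal J}^j_\omega=J^j_\omega+S^j=({\cal J}^j_{-\omega})^\dagger$. Then
\begin{equation}
[{\cal J}^j_\omega,{\cal J}^l_{\omega'}]=if_{jln}{\cal J}^n_{\omega+\omega'}
+k_j\,\delta_{jl}\,\omega\,\delta(\omega+\omega'),
\label{km}
\end{equation}
with $k_j=M$, $N$ and $N+M$ for spin, channel and charge. The free Hamiltonian
has the Sugawara form
\begin{equation}
\langle\phi|H_c|\phi\rangle=\kappa\sum_j\int_0^\infty d\omega\,
\|J^j_\omega\phi\|^2 .
\label{sugawara}
\end{equation}
Indeed, in Wick's theorem the single contractions give $\sum_j(t^j)^2=N+M$ times
the kinetic energy. The quartic term is a contact interaction with flavour
matrix $\sum_jt^j\otimes t^j$. This is the sum of spin exchange and channel
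exchange, which vanishes on antisymmetric flavour states.

The hybridization would commute with ${\cal J}^j_\omega$ if $v_D$ were constant.
Since $\|v_D(\cdot+\omega)-v_D\|_2\le C\omega D^{-1/2}$, we have
$[{\cal J}^j_\omega,H_D]=\omega[{\cal J}^j_\omega-S^j+O(D^{-1/2})]$, with an
error bounded in operator norm uniformly in $\omega>0$. Integration gives the
Ward identity
\begin{equation}
{\cal J}^j_\omega e^{-tH}=e^{-\omega t}e^{-tH}{\cal J}^j_\omega
+\int_0^tdu\,\omega e^{-\omega u}\,e^{-uH}S^je^{-(t-u)H}.
\label{ward}
\end{equation}
All calculations with currents below are understood to be done at finite $D$.
There $e^{-tH_D}$ maps into the domain of $H_c$, on which smeared currents are
defined by (\ref{km}) and (\ref{sugawara}). The limit $D\to\infty$ is taken in
the resulting relations at fixed times, and removes the $O(D^{-1/2})$ terms.

(iv) Screening means that there is a $\delta\in(0,\frac12)$ such that, for every
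$j$,
\begin{equation}
\|e^{-tH}S^je^{-tH}\|\le Ct^{-\delta},\qquad
H-hS^j\ge-C|h|^{1+\delta}\quad(|h|\le1).
\label{screen}
\end{equation}
For $j=0$ the second bound is (\ref{regular}), and the first follows on choosing
$h=\pm t^{-1/2}$. For the other generators the second bound follows from the
first. Splitting a state at energy $E$ gives $H-hS^j\ge-C(|h|E^\delta+h^2/E)$,
and one takes $E=|h|^{1/2}$ and halves $\delta$. By symmetry it thus suffices to
bound
\[
\zeta(t)=\|e^{-tH}S^+e^{-tH}\|,\qquad S^+=f_1^\dagger f_2 .
\]
The channel generators are treated identically. Let
$S^z=(f_1^\dagger f_1-f_2^\dagger f_2)/2$. The point is that $S^+$ changes $S^z$
by one unit, whereas $\theta=\|S^ze^{-H}\|<\frac12$ by (\ref{mixed}).

As in arguments of Mermin--Wagner type \cite{mw}, we spread a current over many
frequency scales. For $t\ge2$ and large $\Lambda$ let
$\varphi(\omega)=1/(\omega\ln\Lambda)$ on $[\Lambda/t,\Lambda^2/t]$ and zero
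elsewhere, and define
$I_r=\int\varphi(\omega)e^{-\omega r}{\cal J}^z_\omega\,d\omega$. Then
$\hat\varphi(0)=1$, $\hat\varphi(r)\le e^{-\Lambda r/t}$, and
\[
[I_r,S^+]=\hat\varphi(r)S^+,\qquad
[I_r,I_r^\dagger]\le Ce^{-2\Lambda r/t}/\ln\Lambda .
\]
Put $p_r=\|I_re^{-tH}\|$ and $p_r^*=\|e^{-tH}I_r\|$. The last commutator, and
(\ref{ward}) with its integral split at $u=t/2$, give
\[
p_r^*\le p_r+Ce^{-\Lambda r/t}(\ln\Lambda)^{-1/2},\qquad
p_r\le p^*_{r+t}+\theta\hat\varphi(r)+\hat\varphi(r+t/2).
\]
We iterate, using $p_r\to0$ as $r\to\infty$ at finite $D$. This yields
$p_0^*\le\theta+o(1)$, and $p_r=o(1)$ for $r\ge t$, as $\Lambda\to\infty$
uniformly in $t$.

Let $t'=t/\Lambda^3$. In the product $e^{-tH}I_0e^{-t'H}S^+e^{-2tH}$ move the
current to the right through $e^{-t'H}$, $S^+$ and one factor $e^{-tH}$. The
commutator with $S^+$ produces $\hat\varphi(t')e^{-(t+t')H}S^+e^{-2tH}$. Solving
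for this term and taking norms, we find
\[
\hat\varphi(t')\,\zeta(2t)\le p_0^*\,\zeta(t')+p_{t+t'}\,\zeta(t)
+\theta\int_0^{t+t'}du\,|\hat\varphi'(u)|\,\zeta(|u-t'|).
\]
Since $\hat\varphi(t')\ge e^{-1/\Lambda}$, this implies
$\zeta(2t)\le\int\zeta(\lambda t)\varrho(d\lambda)$ with a measure $\varrho$ on
$(0,1]$ that does not depend on $t$. It consists of two atoms and a bounded
density, and its mass is at most $2\theta+o(1)$. Fix $\Lambda$ so that the mass
is below $1$, and then $\delta>0$ so that
$\int(\lambda/2)^{-\delta}\varrho(d\lambda)\le1$. The bound
$\zeta(t)\le(4/t)^\delta$ is trivial for $t\le4$ and extends to all $t$ by
successive doubling. This proves (\ref{screen}). Together with (\ref{mixed}) it
also shows that $0<n_f<1$, so that $x>0$.

(v) We can now prove that $a(\tau)=\tau^xG(\tau)$ converges. Let
$\bar a(\tau)=\max_{u\le\tau}a(u)$, fix $\varepsilon\in(0,1)$, and consider a
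time $\tau=2s\ge1$ at which $a\ge\varepsilon\bar a$. In this step error terms may
depend on $\varepsilon$, and $G$ without argument means $G(\tau)$. Define
\[
L^j={\cal J}^j_0-2s\int_0^\infty e^{-\omega s}{\cal J}^j_\omega\,d\omega,\qquad
\chi=\sum_jL^{j\dagger}\Psi_sS^j .
\]
The ${\cal J}_0^j$ are conserved, and ${\cal J}^j_\omega\Psi_0=\Psi_0S^j$ for
$\omega\ge0$. Equations (\ref{km}) and (\ref{ward}) therefore give
$[L^j,L^{l\dagger}]=if_{jln}{\cal J}^n_0+k_j\delta_{jl}$ and
\begin{equation}
L^j\Psi_r=\frac{r-s}{r+s}\,\Psi_rS^j
-\int_0^r\frac{2s\,du}{(s+r-u)^2}\,e^{-(r-u)H}S^j\Psi_u .
\label{Lpsi}
\end{equation}
Write $\Psi_u=e^{-uH/2}\Psi_{u/2}$, where $\|\Psi_{u/2}\|^2\le\bar a\,u^{-x}$ for
$u\le\tau$. Since $x/2+\delta<1$, the first bound in (\ref{screen}) yields
$\|L^j\Psi_s\|=O(s^{-\delta}G^{1/2})$. We have
$\sum_{ln}if_{jln}S^nS^l=(N+M-k_j)S^j$, so commuting $L$ past $L^\dagger$ and
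using (\ref{casimir}) gives
\[
\|\chi\|^2=x\kappa^{-2}G\,[1+O(s^{-\delta})].
\]
From (\ref{Lpsi}) we also have
\[
\langle\chi,\Psi_r\rangle=\frac x\kappa\,\frac{r-s}{r+s}\,G(r+s)
-\int_0^r\frac{2s\,du}{(s+r-u)^2}\sum_j
\langle\Psi_{s+r-u}S^j,S^j\Psi_u\rangle .
\]
At $r=s$ the same estimate shows that the integral is $O(s^{-\delta}G)$. Its
$r$--derivative is $O(s^{-1-\delta}G)$, because $\|He^{-tH}\|\le1/t$. Convexity
of $\ln G$ gives $E\equiv-G'/G\le s^{-1}\ln[G(s)/G(2s)]=O(1/s)$. Hence
\[
\langle\chi,(E-H)\Psi_s\rangle=\frac{xG}{\kappa\tau}\,[1+O(s^{-\delta})].
\]
Now $\|(E-H)\Psi_s\|^2=G\,(\ln G)''$, and the Schwarz inequality gives
\[
(\ln a)''=(\ln G)''-x/\tau^2\ge-C_\varepsilon\tau^{-2-\delta}.
\]

It follows that $(\ln a)'\le C_\varepsilon\tau^{-1-\delta}$ whenever
$a\ge\varepsilon\bar a$. Otherwise $a$ would go on increasing, the condition
$a\ge\varepsilon\bar a$ would persist, and $(\ln a)'$ would stay above a positive
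constant, contradicting $G\le1$. As $\tau^{-1-\delta}$ is integrable, $\bar a$
has a finite limit $\bar a_\infty$, and $\max(a,\varepsilon\bar a_\infty)$
converges for every $\varepsilon$. Thus $a^+$ exists for all $N$ and $M$.

(vi) From now on $\min(N,M)\le2$. We cut the impurity line by considering
\[
\Phi=e^{-\tau H_c/2}P\Psi_s,\qquad F(\tau)=\|\Phi\|^2 .
\]
This is a $\nu\times\nu$ matrix with entries in the conduction Fock space, and
$F$ describes two lines of length $s$ separated by a gap $\tau$. It interpolates
between the numerator of $G^-$ in (\ref{defG}) and $F(\infty)=G(s)^2$.

At finite $D$ the convergent expansion in $V$ writes $\Phi$ as an integral of
terms $\Phi_\gamma$ over paths $\gamma$ in the impurity basis states. We claim
that $\langle\Phi_\gamma,\Phi_{\gamma'}\rangle\ge0$. The two paths join to a
closed walk alternating between $f$ and $b$ states, with flavours
$e_1,\dots,e_{2n}$. Grouping the vertices in consecutive pairs, one can extract
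the impurity operators without a sign. There remains a time ordered expectation
of conduction operators. It is the product of one expectation for each flavour
and the sign of the permutation that sorts the operators by flavour.

The single--flavour expectations are nonnegative, by the argument of
Ref.~\cite{yoo}. By Wick's theorem one may approximate the band by finitely many
nonzero levels. These can be mapped to a chain with negative hopping whose first
site couples to the impurity. After a Jordan--Wigner transformation the
operators on that site, $e^{-tH_c}$ and $\Omega$ all have nonnegative entries.

The sorting sign equals $\eta_{e_1}\cdots\eta_{e_{2n}}$, where the $\eta_e$
anticommute and $\eta_e^2=1$. It is invariant under cyclic shifts. For $N\le2$,
split the walk into excursions $f_\sigma\to b_\mu\to f_{\sigma'}$. Each
contributes $1$ if $\sigma=\sigma'$, and $(\eta_{1\mu}\eta_{2\mu})^{\pm1}$ for the
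two directions of a spin flip. These factors commute. For a nonzero expectation,
flavour conservation requires equally many flips in both directions through each
$\mu$. The sign is therefore $+1$. For $M\le2$ interchange $f$ and $b$. (A
positive representation of the spin $\frac12$ multi--channel Kondo model also
underlies the simulations of Ref.~\cite{paris}.)

Let $\Phi[{\cal A}]$ denote the expansion with an extra weight
${\cal A}(\gamma)$. We have shown that
\begin{equation}
|{\cal A}|\le{\cal B}\quad\Longrightarrow\quad
\|\Phi[{\cal A}]\|\le\|\Phi[{\cal B}]\| .
\label{dominate}
\end{equation}
For the weights used below both sides are expressed through semigroups, so that
(\ref{dominate}) survives the limit $D\to\infty$.

(vii) Applied to $\Phi$, the Ward identity reads
\begin{align}
J^j_\omega\Phi&=e^{-\omega\tau/2}
\big(e^{-\omega s}\Phi S^j-S^j\Phi+\Xi^j_\omega\big),\label{JPhi}\\
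\Xi^j_\omega&=e^{-\tau H_c/2}P\int_0^sdu\,\omega e^{-\omega u}
e^{-uH}S^j\Psi_{s-u}.\nonumber
\end{align}
We must show that $\Xi$ is small compared with $\Phi$, although $\Phi$ is itself
small. In estimating $\|\Xi^j_\omega\|$ we may take $S^j$ diagonal, by symmetry.
Then (\ref{dominate}) gives the first bound
$\|\Xi^j_\omega\|\le C(1-e^{-\omega s})\|\Phi\|$.

Split $F=F_0+F_1$ according to the scalar and traceless parts of the matrix
$\Phi$. Both terms decrease with $\tau$. Introduce the cross ratio
\[
y=\frac{\tau(\tau+2s)}{(\tau+s)^2},\qquad
\frac{y'}y=\int_0^\infty e^{-\omega\tau}(1-e^{-\omega s})^2d\omega
=\frac{2s^2}{\tau(\tau+s)(\tau+2s)} .
\]
We have $-F'=\langle\Phi,H_c\Phi\rangle$ and $\sum_j\|[\Phi,S^j]\|^2=2\nu F_1$.
Choose $\beta$ with $2\kappa\nu<\beta<2$. Then (\ref{sugawara}) and (\ref{JPhi})
give
\[
-F_1'\le-F'\le\beta F_1/\tau+CF\,y'/y .
\]
At fixed $s$ we have $F_1=O(\tau^{-2})$. Indeed, the traceless part is neutral
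and orthogonal to $\Omega$, so it contains a particle and a hole, and by two
applications of (\ref{pull}) the amplitude for removing such a pair is at most
$V^2s^2$. We may thus integrate
$-(\tau^\beta F_1)'\le Cs^2\tau^{\beta-3}F$ from $\tau$ to $\infty$, and obtain
\begin{equation}
F_1\le C(1-y)F,\qquad-F'\le CF\,y'/y .
\label{apriori}
\end{equation}

By (\ref{mixed}), (\ref{threshold}) and tightness, there is a $\tau_0>0$ with
$F(\tau_0)\ge G(2s)/C$ for all large $s$. With $\bar\tau=\min(\tau,s)$,
integration of (\ref{apriori}) gives
\begin{equation}
(2+\bar\tau)^{-C}\,G(2s)\le F(\tau)\le G(2s).
\label{poly}
\end{equation}
At $\tau=\infty$ this says $\ln G(s)\ge\frac12\ln G(2s)-C\ln(2+s)$. Iterating and
using (\ref{threshold}), we get $G(s)\ge(2+s)^{-C}$. By convexity of $\ln G$,
\begin{equation}
G(2s-2\ell)/G(2s)\le1/G(2\ell)\le(2+\ell)^C,\qquad0\le\ell\le s .
\label{shift}
\end{equation}

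These crude bounds can be sharpened, because screening controls exponential
moments. Let $Z(\ell)$ be the time integral of $S^j$ over the last stretch of
length $\ell$ of the path, so that
\[
\Phi[e^{hZ(\ell)}]=e^{-\tau H_c/2}Pe^{-\ell(H-hS^j)}\Psi_{s-\ell}.
\]
For $1\le\ell\le s$ take $h=\ell^{-1/(1+\delta)}$. By (\ref{screen}),
(\ref{poly}) and (\ref{shift}), $\|\Phi[e^{\pm hZ}]\|\le R\|\Phi\|$ with
$R=(2+\ell+\bar\tau)^C$. Since $h|Z|\le\ln R+(e^{hZ}+e^{-hZ})/R$,
(\ref{dominate}) gives
\[
\|\Phi[Z(\ell)]\|\le h^{-1}(\ln R+2)\|\Phi\|
\le C\ell^{1-\delta/2}\ln(2+\bar\tau)\,\|\Phi\| .
\]
The final bound also holds for $\ell<1$, where $|Z|\le C\ell$. Integration by
parts gives
$\Xi^j_\omega=\int_0^\infty\omega^2e^{-\omega\ell}\,\Phi[Z(\min(\ell,s))]\,d\ell$.
Hence
$\|\Xi^j_\omega\|\le C\min(\omega^{\delta/2},\omega s^{1-\delta/2})
\ln(2+\bar\tau)\|\Phi\|$, and for $\tau\ge1$
\begin{equation}
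\int_0^\infty e^{-\omega\tau}\|\Xi^j_\omega\|^2d\omega
\le C\,\bar\tau^{-\delta/2}F\,y'/y .
\label{small}
\end{equation}

(viii) It remains to evaluate the main terms of (\ref{JPhi}). Let $q$ be the
value of $S^0$ on the multiplet, so that $x/\kappa=\nu-\nu^{-1}+q^2$. The
completeness relation
$\sum_jS^j\Phi S^j={\rm Tr}\,\Phi+(q^2-\nu^{-1})\Phi$ gives
\[
\sum_j\|e^{-\omega s}\Phi S^j-S^j\Phi\|^2
=(1-e^{-\omega s})^2\,xF/\kappa+2\nu e^{-\omega s}F_1 .
\]
The scalar parts of these matrices contribute
$(1-e^{-\omega s})^2(q^2F_0+F_1/\nu)$ to the sum. We apply (\ref{sugawara}) to
$\Phi$ and to its scalar part, and bound the cross terms with $\Xi$ by
(\ref{apriori}), (\ref{small}) and the Schwarz inequality. For
${\cal F}=y^xF/G(s)^2$ and ${\cal F}_1=y^xF_1/G(s)^2$ the result is, for
$\tau\ge1$,
\begin{align}
\partial_y{\cal F}&=-\frac{\kappa\nu}{1-y}\,{\cal F}_1
+O\big(\bar\tau^{-\delta/4}{\cal F}/y\big),\label{kz1}\\
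\partial_y({\cal F}-{\cal F}_1)&=\frac\kappa y
\big[(\nu-\nu^{-1}){\cal F}-\nu{\cal F}_1\big]
+O\big(\bar\tau^{-\delta/4}{\cal F}/y\big),\label{kz2}
\end{align}
with ${\cal F}=1$ at $y=1$ and $0\le{\cal F}_1\le C(1-y){\cal F}$. Up to the
error terms, these are the Knizhnik--Zamolodchikov equations \cite{kz} for the
four ends of the two lines.

From (\ref{kz1}), for $1\le\tau\le s$ and $y(\tau)\le y_0\le1$,
\begin{equation}
|\ln{\cal F}(y(\tau))-\ln{\cal F}(y_0)|\le C\,(y_0+\tau^{-\delta/4}).
\label{match}
\end{equation}
Take $\tau=1$ and $y_0=1$. Since $y(1)\sim2/s$, (\ref{poly}) then gives
$a(s)^2\ge a(2s)/C$. Iterating this and using (\ref{threshold}), we find
$a(s)\ge1/C$. Thus $a^+>0$.

On any interval $[y_0,1]$ the functions ${\cal F}$ and ${\cal F}_1$ are bounded
and Lipschitz uniformly in $s$, and the errors in (\ref{kz1}) and (\ref{kz2})
vanish as $s\to\infty$. Eliminating ${\cal F}_1$, we see that every limit
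function obeys, with $w=1-y$,
\[
w(1-w)\,\partial_w^2{\cal F}+[1-\kappa\nu-(1-2\kappa\nu)w]\,\partial_w{\cal F}
-\kappa^2(\nu^2-1)\,{\cal F}=0 .
\]
The indices at $w=0$ are $0$ and $\kappa\nu<1$. The condition ${\cal F}=1+O(w)$
therefore fixes the limit uniquely:
\[
\lim_{s\to\infty}{\cal F}
={}_2F_1\big(-\kappa(\nu+1),-\kappa(\nu-1);1-\kappa\nu;1-y\big).
\]
By Gauss's formula its value at $y=0$ is
\[
\frac{\Gamma(1-\kappa\nu)\Gamma(1+\kappa\nu)}{\Gamma(1-\kappa)\Gamma(1+\kappa)}
=\frac{\nu\sin\pi\kappa}{\sin\pi\kappa\nu}=\frac\nu g ,
\]
both for $\nu=N$ and for $\nu=M$. On the other hand, at fixed $\tau$ we have
$y\sim2\tau/s$ and $G(s)\sim a^+s^{-x}$, so that by (\ref{defG})
${\cal F}(y(\tau))\to\nu\tau^xG^-(\tau)/a^+$. Letting first $s\to\infty$ and then
$y_0\to0$ in (\ref{match}), we obtain
\[
G^-(\tau)=\frac{a^+}g\,\tau^{-x}\,[1+O(\tau^{-\delta/4})].
\]
This completes the proof of the theorem.

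The theorem decides the question about vertex corrections for $\min(N,M)\le2$.
Without them, the physical Green's function
$\langle X_e(\tau)X_e^\dagger\rangle$ is replaced by $G_f^+(\tau)G_b^-(\tau)$,
and its hole counterpart by $G_b^+(\tau)G_f^-(\tau)$. From (\ref{xf}) and
(\ref{xb}),
\begin{equation}
\alpha_f+\alpha_b=1+\frac{2n_f(1-n_f)}{NM}>1,
\end{equation}
whereas the NCA exponents add up to $1$. The convolution of the exact auxiliary
spectral functions therefore behaves, in the sense of (\ref{karamata}), as
\begin{equation}
\rho'(\omega)\sim\frac{a_f^+a_b^+}{g\,\Gamma(x_f+x_b)}\,
|\omega|^{-2n_f(1-n_f)/NM}
\end{equation}
on both sides of the Fermi level. The true spectral density is bounded. Indeed,
integrating the equation of motion of $c_e(\xi e^{ikt})$ over all real times
gives
\[
\Big\|\int dt\,X_e(t)\int dk\,\xi(k)e^{ikt}\Big\|\le2\|\xi\|_2/V,
\]
which implies the unitarity bound $\rho(\omega)\le1/(\pi V)^2$. Vertex
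corrections must thus cancel a power law divergence in the non--Fermi liquid
models as well, although the exponent of the divergence falls as $1/NM$.

In conclusion, we have derived the threshold singularities of the
pseudo--fermion and the slave boson from the wide--band Anderson Hamiltonian, for
spin $\frac12$ with any number of channels and for up to two channels with any
spin degeneracy. The exponents depend on the valence. The amplitude ratio across
the threshold does not, and it makes the ground state degeneracy visible in a
zero temperature spectrum. Both provide exact tests for auxiliary particle
approximations. Two points remain open. We have not excluded a set of level
positions of measure zero on which (\ref{regular}) fails. For $N,M\ge3$ the sign
argument of step (vi) does not apply, and we have shown only that the singularity
above threshold is no stronger than (\ref{xf}) and (\ref{xb}) state. We expect
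$a^+>0$ and (\ref{ratio}) to hold there too.

\begin{thebibliography}{99}
\bibitem{slave} S. E. Barnes, J. Phys. F {\bf 6}, 1375 (1976); P. Coleman,
Phys. Rev. B {\bf 29}, 3035 (1984).
\bibitem{ctma} J. Kroha, P. W\"olfle and T. A. Costi, Phys. Rev. Lett.
{\bf 79}, 261 (1997).
\bibitem{nca} E. M\"uller--Hartmann, Z. Phys. B {\bf 57}, 281 (1984); D. L. Cox
and A. E. Ruckenstein, Phys. Rev. Lett. {\bf 71}, 1613 (1993).
\bibitem{cskw} T. A. Costi, P. Schmitteckert, J. Kroha and P. W\"olfle, Phys.
Rev. Lett. {\bf 73}, 1275 (1994).
\bibitem{menge} B. Menge and E. M\"uller--Hartmann, Z. Phys. B {\bf 73}, 225
(1988).
\bibitem{fky} S. Fujimoto, N. Kawakami and S.--K. Yang, arXiv:cond-mat/9507121.
\bibitem{aledge} I. Affleck and A. W. W. Ludwig, J. Phys. A {\bf 27}, 5375
(1994).
\bibitem{jab} H. Johannesson, N. Andrei and C. J. Bolech, Phys. Rev. B
{\bf 68}, 075112 (2003).
\bibitem{ba} C. J. Bolech and N. Andrei, Phys. Rev. B {\bf 71}, 205104 (2005).
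\bibitem{feller} W. Feller, {\it An Introduction to Probability Theory and Its
Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971), Sec. XIII.5.
\bibitem{alg} I. Affleck and A. W. W. Ludwig, Phys. Rev. Lett. {\bf 67}, 161
(1991).
\bibitem{entropy} O. Parcollet, A. Georges, G. Kotliar and A. Sengupta, Phys.
Rev. B {\bf 58}, 3794 (1998); A. Jerez, N. Andrei and G. Zar\'and,
{\it ibid.} {\bf 58}, 3814 (1998).
\bibitem{zhou} Z. Zhou, D. Gaiotto, Y.--C. He and Y. Zou, SciPost Phys.
{\bf 17}, 021 (2024).
\bibitem{ibc} J. Lampart and J. Schmidt, Commun. Math. Phys. {\bf 367}, 629
(2019).
\bibitem{rs} H. Reeh and S. Schlieder, Nuovo Cimento {\bf 22}, 1051 (1961).
We use the theorem only for free chiral fermions: polynomials in the fields on a
half line, applied to $\Omega$, are dense in Fock space.
\bibitem{alkondo} I. Affleck and A. W. W. Ludwig, Nucl. Phys. B {\bf 360}, 641
(1991).
\bibitem{mw} N. D. Mermin and H. Wagner, Phys. Rev. Lett. {\bf 17}, 1133
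(1966); O. A. McBryan and T. Spencer, Commun. Math. Phys. {\bf 53}, 299 (1977).
\bibitem{yoo} J. Yoo, S. Chandrasekharan, R. K. Kaul, D. Ullmo and H. U.
Baranger, J. Phys. A {\bf 38}, 10307 (2005).
\bibitem{paris} N. Paris, O. Bouverot--Dupuis and C. Mora, arXiv:2607.07797.
\bibitem{kz} V. G. Knizhnik and A. B. Zamolodchikov, Nucl. Phys. B {\bf 247},
83 (1984).
\end{thebibliography}
\end{document}
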